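# Convergence of complex scaling and complex absorbing potentials for many-electron resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances of atoms and molecules are computed either by diagonalising the complex-scaled Hamiltonian in a finite basis, or by adding a weak complex absorbing potential. We prove convergence of both methods, with multiplicities, for Coulomb systems with any number of electrons. For atoms, complex-scaled full configuration interaction converges in every complete orbital basis, outside an explicit set. Below the double-ionisation energy this set is just the essential spectrum; above it, spurious eigenvalues can fill open regions. For molecules, the absorbing potential method converges everywhere off the rotated essential spectrum. We also obtain a pollution-free algorithm for the whole scaled spectrum that needs a single limit.

## 1. Introduction

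### 1.1 Resonances

Let $\mathfrak h=L^2(\mathbb R^3;\mathbb C^2)$ and $\mathcal H_k=\bigwedge^k\mathfrak h$. The Hamiltonian of $k$ electrons and finitely many fixed nuclei is
$$
H^0_k=-\Delta+V,\qquad V=-\sum_{j,\nu}\frac{Z_\nu}{|x_j-R_\nu|}+\sum_{i<j}\frac1{|x_i-x_j|}.
$$
Fix $0<\varphi<\pi/4$ and put $\mathcal R=e^{-2i\varphi}[0,\infty)$. The scaled Hamiltonian $H_k$ is obtained by a complex substitution $x_j\mapsto F(x_j)$, made precise in Section 2.

* For an **atom** (one nucleus, at the origin), $F(x)=\lambda x$ with $\lambda=e^{i\varphi}$. Thus $H_k=-e^{-2i\varphi}\Delta+e^{-i\varphi}V$ [BC].
* For a **molecule**, $F(x)=(1+\theta\chi(|x|))x$ with $\theta=i\tan\varphi$, and $\lambda=1+\theta$ [Hu]. Here $\chi$ is smooth and nondecreasing, $\chi(|x|)=0$ on a ball containing the nuclei, and $\chi=1$ near infinity. We choose it so that $\ell=\sup_t(t\chi(t))'$ satisfies $\ell\tan\varphi<1$.

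Set $H_0=0$ on $\mathcal H_0=\mathbb C$, and
$$
\mathcal E_N=\bigcup_{k<N}\big(\sigma(H_k)+\mathcal R\big).
$$
The spectrum of $H_N$ consists of the essential spectrum $\mathcal E_N$ and isolated eigenvalues of finite multiplicity. These eigenvalues, among which we include the bound states, are the **resonances**.

We say that operators $A_n$ **converge spectrally** to $A$ in an open set $U$ if the following holds for every closed disc $D\subset U$ with $\partial D\cap\sigma(A)=\emptyset$. For large $n$, $A_n$ has no spectrum on $\partial D$, and $A_n$ and $A$ have the same number of eigenvalues in $D$, counted with algebraic multiplicity.

### 1.2 Previous results

Both numerical methods have been standard for decades [Mo, RM]. To my knowledge, neither had been proved to converge to the autoionising resonances of any atom, even helium.

**Finite bases.** The best general theorem is due to Bögli, Marletta and Tretter [BMT], following Descloux and Pokrzywa. Galerkin methods converge outside the essential numerical range, and suitable ones produce spurious eigenvalues anywhere inside it. Rösler [Ro] used this to compute spectra in one limit when the essential spectrum is convex. For one-body radial scaling, see Halla [Ha].

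For $N\ge2$, however, $\mathcal E_N$ is a union of many parallel half-lines. Its convex hull lies in the essential numerical range. For helium, this hull contains every non-real resonance with $\operatorname{Re}z<0$, so the general theory applies to none of them.

**Absorbing potentials.** Zworski [Zw] proved that the eigenvalues of $-\Delta+V-i\varepsilon|x|^2$ converge to the resonances when $V$ is bounded and compactly supported. He expected the same for all dilation analytic potentials [Zw, Example 4]. Xiong [Xi] and Kameoka and Nakamura [KN] treated further one-body problems.

The only many-body theorem I know is Kameoka's [Ka]. It requires a nonzero electric field and smooth bounded pair potentials, and there is then no essential spectrum in the region considered. It covers neither Coulomb interactions nor field-free systems.

**Algorithms.** Ben-Artzi, Marletta and Rösler [BMR] computed resonances in one limit for one-body operators with compactly supported $C^1$ potentials.

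### 1.3 New results

Call a sequence of finite-dimensional spaces $X_n\subset H^1(\mathbb R^3;\mathbb C^2)$ **admissible** if $\operatorname{dist}_{H^1}(f,X_n)\to0$ for every $f\in H^1$. Let $H_{N,n}$ be the Galerkin matrix of $H_N$ on $\bigwedge^NX_n$. This is the full configuration interaction method. Define
$$
S_m=\Big\{e^{-2i\varphi}a+e^{-i\varphi}b:\ a\ge0,\ 0\le b\le\tfrac{m-1}{2}\sqrt{ma}\Big\},\qquad
\mathcal P_N=\bigcup_{m=1}^N\big(\sigma(H_{N-m})+S_m\big),
$$
with $\mathcal P_0=\emptyset$.

**Theorem 1 (complex scaling).** *Consider an atom with $N$ electrons.*

*(a) For every admissible sequence, $H_{N,n}$ converges spectrally to $H_N$ in $\mathbb C\setminus\mathcal P_N$.*

*(b) Let $z\notin\mathcal P_N$ be a simple resonance with eigenfunction $\psi$. The Galerkin eigenvalue $z_n\to z$ satisfies*
$$|z_n-z|\le C\,\delta_n(\psi)\,\delta_n(\bar\psi),\qquad \delta_n(f)=\operatorname{dist}_{H^1}\big(f,\textstyle\bigwedge^NX_n\big).$$

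*(c) Let $N\ge2$ and $\mu\in\sigma(H_{N-2})\setminus\mathcal P_{N-2}$. There is a nested admissible sequence such that $\operatorname{dist}(z,\sigma(H_{N,n}))\to0$ for every $z\in\mu+S'$, where*
$$S'=\big\{e^{-2i\varphi}a+e^{-i\varphi}b:\ a\ge0,\ 0\le b\le\sqrt{2a/(3\pi)}\big\}.$$

Since $S_1=\mathcal R$, the set $\mathcal P_N\setminus\mathcal E_N$ comes only from channels in which at least two electrons leave. By Balslev–Combes theory, $\operatorname{Re}\sigma(H_k)\ge\inf\sigma(H_k^0)$. So **part (a) covers every resonance whose real part is below the double-ionisation energy $\inf\sigma(H^0_{N-2})$.**

The set $\sigma(H_N)$ has area zero, so almost all the limits in (c) are spurious. For helium, $\mathcal P_2=\mathcal E_2\cup S_2$, and the theorem is sharp up to one constant. Pollution is confined to $b\le0.71\sqrt a$ and can fill $b\le0.46\sqrt a$.

**Theorem 2 (absorbing potentials).** *Let $\rho$ be a norm on $\mathbb R^3$, let $r\ge0$ and $p\ge1$, and put*
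$$W(x)=(\rho(x)-r)_+^p,\qquad \varphi=\frac{\pi}{2p+4}.$$
*For every atom or molecule and every $N$, the operators $H^0_N-i\varepsilon\sum_jW(x_j)$ converge spectrally to $H_N$ in $\mathbb C\setminus\mathcal E_N$ as $\varepsilon\downarrow0$.*

For $W=|x|^2$, the excluded half-lines have direction $e^{-i\pi/4}$, as does the single half-line excluded in [Zw].

Finally, let $Y_n$ be spanned by the Hermite eigenfunctions of $-\Delta+|x|^2/n$ of degree at most $n$, with both spins. Let $G_{k,n}$ be the Galerkin matrix of $H_k+e^{-2i\varphi}n^{-1}\sum_j|x_j|^2$ on $\bigwedge^kY_n$.

**Theorem 3 (one limit).** *For every atom or molecule and every $N$, $G_{N,n}$ converges spectrally to $H_N$ in $\mathbb C\setminus\mathcal E_N$. Moreover,*
$$\Gamma_{N,n}=\sigma(G_{N,n})\cup\bigcup_{k<N}\big(\sigma(G_{k,n})+\mathcal R\big)\longrightarrow\sigma(H_N)$$
*in the Attouch–Wets metric. With the matrix entries as input, computing $\sigma(H_N)$ has solvability complexity index at most $1$.*

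Theorem 1(a) makes no claim inside $\mathcal P_N$ or for explicitly correlated bases. Theorem 2 does not claim that every point of $\mathcal E_N$ is a limit of eigenvalues.

### 1.4 The idea

Rösler's idea [Ro] is that truncation can fail only through weakly null approximate eigenvectors. These do not see relatively compact terms, so they are harmless if the remaining selfadjoint operator has convex spectrum.

We apply this idea **one scattering channel at a time**. Electrons that stay near the nuclei contribute their exact spectrum. Only the escaping electrons are estimated by a numerical range. For one escaping electron that range lies in the convex set $\mathcal R$, so nothing is lost.

## 2. Preliminaries

Inner products are linear in the first argument. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and $Q_k=\mathcal H_k\cap H^1$. For a form $h$, we write $(h-z)(u,y)=h(u,y)-z\langle u,y\rangle$.

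### 2.1 The scaled operators

The operator $H_k$ is associated with the form
$$
h_k(u,y)=\sum_j\int F'(x_j)^{-2}\big(\nabla_j-\gamma(x_j)\big)u\cdot\big(\nabla_j-\gamma(x_j)\big)\bar y+\int V_F\,u\bar y
$$
on $Q_k$, where $\gamma=\nabla\det F'/(2\det F')$. The potential $V_F$ is $V$ with each $x_j$ replaced by $F(x_j)$, and with $|\xi|$ read as the principal root $\sqrt{\xi\cdot\xi}$. The same formula defines a permutation-invariant form on all $H^1$ functions in $\mathfrak h^{\otimes k}$.

In the molecular case, $F'=I+\theta B$ with $B$ real symmetric and $0\le B\le\ell$. The normal matrix $F'^{-2}$ therefore has eigenvalues whose arguments lie in a compact subset of $(-\pi/2,0]$. Also $F(R_\nu)=R_\nu$, and $\xi=F(x)-F(x')$ satisfies
$$\operatorname{Re}(\xi\cdot\xi)\ge(1-\ell^2\tan^2\varphi)|x-x'|^2 .$$
So each term of $V_F$ is bounded by a constant times the modulus of the corresponding Coulomb term. In both cases, Hardy's inequality gives
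$$
|h_k(u,y)|\le C\|u\|_1\|y\|_1,\qquad \operatorname{Re}h_k(u,u)\ge c\|u\|_1^2-C\|u\|^2. \tag{1}
$$

Thus $H_k$ is m-sectorial. By elliptic regularity its domain is $\mathcal H_k\cap H^2$, with equivalent norms. It is complex symmetric: $H_k^*\bar u=\overline{H_ku}$. Sectoriality also shows that $\mathcal E_N$ and $\mathcal P_N$ are closed. For bounded real Lipschitz functions $\eta$,
$$
|h_k(\eta u,y)-h_k(u,\eta y)|\le C\|\nabla\eta\|_\infty\|u\|_1\|y\|_1. \tag{2}
$$

### 2.2 A convergence criterion

The **limiting essential spectrum** $\sigma_e((A_n))$ [BBL, Bo] consists of those $z$ for which, along a subsequence, there are unit vectors $u_n\in D(A_n)$ with $u_n\rightharpoonup0$ and $(A_n-z)u_n\to0$. The next two lemmas are of a standard type; compare [Bo].

**Lemma 4.** *Let $A$ be a closed operator in a Hilbert space. Let $A_n$ be operators with compact resolvent in closed subspaces with orthogonal projections $P_n$. Suppose that, for some $z_*$,*
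$$K_n:=(A_n-z_*)^{-1}P_n\to K:=(A-z_*)^{-1}\quad\text{and}\quad K_n^*\to K^*\quad\text{strongly}. \tag{3}$$
*Let $U$ be an open set disjoint from $\sigma_e((A_n))$, in which $\sigma(A)$ consists of isolated eigenvalues of finite algebraic multiplicity. Then $A_n$ converges spectrally to $A$ in $U$. On each compact subset of $U\setminus\sigma(A)$, the resolvents of $A_n$ are uniformly bounded for large $n$.*

*Proof.* Suppose the last assertion fails. Along a subsequence there are $z\in U\setminus\sigma(A)$ and unit vectors $u_n\rightharpoonup u$ with $(A_n-z)u_n\to0$. Applying $K_n$ and using (3) gives $u=(z-z_*)Ku$, so $u=0$. Then $z\in\sigma_e((A_n))$, a contradiction.

Let $D\subset U$ be a closed disc with $\partial D\cap\sigma(A)=\emptyset$. On $\partial D$ the operators
$$(1-(z-z_*)K_n)^{-1}=1+(z-z_*)(A_n-z)^{-1}P_n$$
are uniformly bounded, so they converge strongly by (3). Hence the Riesz projections $\Pi_n$ for $D$, composed with $P_n$, converge strongly to the Riesz projection $\Pi$ of $A$. In particular, $\operatorname{rank}\Pi_n\ge d:=\operatorname{rank}\Pi$ for large $n$.

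Suppose that $\operatorname{rank}\Pi_n>d$ along a subsequence. Schur triangularisation gives isometries $J_n:\mathbb C^{d+1}\to\operatorname{ran}\Pi_n$ and bounded matrices $T_n$ with $K_nJ_n=J_nT_n$. Pass to a subsequence on which $T_n\to T$ and $J_n\rightharpoonup J$. Then $KJ=JT$, and every eigenvalue of $T$ has the form $(z-z_*)^{-1}$ with $z\in D$.

It follows that $\operatorname{ran}J\subset\operatorname{ran}\Pi$, so $\ker J\ne0$. This kernel is $T$-invariant. It therefore contains a unit vector $v$ with $Tv=(z-z_*)^{-1}v$ for some $z\in D$. The unit vectors $J_nv$ tend weakly to zero, and
$$(A_n-z)J_nv=J_n(T_n^{-1}-T^{-1})v\to0 .$$
This again contradicts $z\notin\sigma_e((A_n))$. ∎

**Lemma 5.** *Let $A_n$ be associated with closed sectorial forms $q_n$ on subspaces of $Q_N$, satisfying the lower bound in (1) uniformly. Suppose that for each $y$ in a dense subset of $Q_N$ there are $y_n\in D(q_n)$, with $y_n\to y$ in $H^1$, such that*
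$$q_n(u_n,y_n)\to h_N(u,y),\qquad q_n(y_n,u_n)\to h_N(y,u)$$
*along any subsequence on which $D(q_n)\ni u_n\rightharpoonup u$ in $H^1$. Then (3) holds with $A=H_N$ and $z_*$ sufficiently negative.*

*Proof.* Let $f_n\rightharpoonup f$. Then $u_n=K_nf_n$ is bounded in $H^1$, and $(q_n-z_*)(u_n,y_n)=\langle f_n,y_n\rangle$. Passing to the limit shows that $K_nf_n\rightharpoonup Kf$. The same holds for the adjoints.

Now take $f_n=(K_n^*-K^*)g$, which tends weakly to zero. Then $\|f_n\|^2=\langle(K_n-K)f_n,g\rangle\to0$. The convergence of $K_n$ follows symmetrically. ∎

### 2.3 Electrons without nuclei

On $\mathcal H_m$, let
$$L_m=-\lambda^{-2}\Delta+\lambda^{-1}\sum_{i<j}|x_i-x_j|^{-1},$$
and let $l_m$ be its form.

**Lemma 6.** *The numerical range of $l_m$ lies in $S_m$, and $\sigma(L_m)\subset\mathcal R$.*

*Proof.* After a real dilation we may assume that $\lambda=e^{i\varphi}$. Let $u\in Q_m$ be normalised, and put $a=\|\nabla u\|^2$. By antisymmetry and the identity $\operatorname{div}(x/|x|)=2/|x|$,
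$$\int\frac{|u|^2}{|x_i-x_j|}\le\|\nabla_iu\|=\sqrt{a/m}.$$
Summing over pairs gives the first assertion.

The second assertion is clear for $m=1$. For $m\ge2$, drop the symmetry restriction, remove the centre of mass, and allow any angle $\alpha\in(0,\pi/2)$. Call the resulting operator $\tilde L_m(\alpha)$. We use the Balslev–Combes theorem [BC; RS, Theorem XIII.37], which says the following.

* The spectrum of $\tilde L_m(\alpha)$ consists of discrete eigenvalues and half-lines $\tau+e^{-2i\alpha}[0,\infty)$.
* The thresholds $\tau$ are the sums of discrete eigenvalues of the clusters in proper cluster decompositions, with singletons contributing $0$.
* A discrete eigenvalue stays fixed as $\alpha$ varies, as long as no half-line meets it.

We show by induction on $m$ that, for every $\alpha$, no discrete eigenvalue has positive real part. The numerical range of $\tilde L_m(\alpha)$ lies in the cone $C_\alpha=\{-2\alpha\le\arg\zeta\le-\alpha\}$. Assume the claim for smaller clusters. For $\alpha<\pi/4$ these then have no discrete eigenvalues at all, so $0$ is the only threshold. For $\alpha\ge\pi/4$, all the half-lines lie in $\operatorname{Re}\zeta\le0$.

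Suppose that $\zeta$ is a discrete eigenvalue at angle $\alpha_0$, with $\operatorname{Re}\zeta>0$. Then $\arg\zeta=-\beta$ with $\alpha_0\le\beta<\min(2\alpha_0,\pi/2)$. No half-line meets $\zeta$ for $\alpha\in[\alpha_0,\pi/2)$, so it remains an eigenvalue. But $\zeta\notin C_\alpha$ once $\alpha>\beta$. This contradiction proves the claim.

Since $\varphi<\pi/4$, we obtain $\sigma(\tilde L_m(\varphi))=\mathcal R$. Restoring the centre of mass adds $\mathcal R$, and restricting to antisymmetric functions can only shrink the spectrum. ∎

## 3. The limiting essential spectrum, channel by channel

We treat two cases together.

* **Galerkin case:** an atom, an admissible sequence $X_n$, and $T_m=S_m$.
* **Exact case:** an atom or molecule, $X_n=H^1(\mathbb R^3;\mathbb C^2)$ for all $n$, and $T_m=\mathcal R$.

Put $Q_{k,n}=\bigwedge^kX_n$ in the first case and $Q_{k,n}=Q_k$ in the second. Let $H_{k,n}$ and $L_{k,n}$ be the operators of $h_k$ and $l_k$ restricted to $Q_{k,n}$. By Lemma 6, $(L_{m,n}-\zeta)^{-1}$ is locally bounded on $\mathbb C\setminus T_m$, uniformly in $n$.

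**Proposition 7.** *In both cases,*
$$\sigma_e((H_{N,n}))\subset\bigcup_{m=1}^N\big(\sigma(H_{N-m})+T_m\big).$$

Step 1 below is in the spirit of geometric localisation [Le]. Step 3 is an asymptotic form of the Sylvester–Rosenblum theorem.

*Proof.* Let $\|u_n\|=1$, $u_n\rightharpoonup0$ and $(H_{N,n}-z)u_n\to0$. By (1), $u_n$ is bounded in $H^1$. In the exact case it is bounded in $H^2$.

For $f\in\mathfrak h^{\otimes k}$, define the partial inner product
$$u_n[f](x')=\int\overline{f(x)}\,u_n(x,x')\,dx,\qquad x=(x_1,\dots,x_k),$$
where the integral includes spin sums. It depends only on the antisymmetric part of $f$. It belongs to $Q_{N-k,n}$ and satisfies $\|u_n[f]\|_{H^s}\le\|f\|\,\|u_n\|_{H^s}$.

**Step 1: choose the channel.** Let $k$ be the largest integer such that $u_n[g]\not\to0$ in norm for some $g\in\mathcal H_k$. The value $k=0$ qualifies. The value $k=N$ does not, because $u_n\rightharpoonup0$. Put $m=N-k\ge1$, fix such a $g$, and pass to a subsequence on which
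$$y_n:=u_n[g],\qquad\|y_n\|\to\delta>0 .$$

We claim that the last $m$ electrons escape:
$$
\|\mathbf 1_{\{|x_j|\le R\}}u_n[f]\|\to0\qquad(f\in\mathfrak h^{\otimes k},\ j>k,\ R>0). \tag{4}
$$
By maximality of $k$, we have $u_n[f\otimes e]\to0$ for every $e\in\mathfrak h$. So every finite-rank operator acting in the variable $x_{k+1}$ sends $u_n[f]$ to a null sequence. The same then holds for every compact operator on $\mathfrak h$.

Apply this to the compact operator $\mathbf 1_{\{|x|\le R\}}\mathbf 1_{\{-\Delta\le\Lambda^2\}}$. By the $H^1$ bound, removing the frequency cutoff costs $O(1/\Lambda)$. Antisymmetry gives (4) for all $j>k$.

In the exact case, (4) also holds for $\nabla u_n[f]$. To see this, apply $\|\nabla v\|^2\le\|v\|\|\Delta v\|$ to $u_n[f]$ multiplied by a smooth cutoff in $x_j$.

**Step 2: decouple the equation.** We claim that, for each $f\in D(H_k^*)$,
$$
(l_m-z)(u_n[f],y)+\langle u_n[H_k^*f],y\rangle\to0, \tag{5}
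$$
uniformly over $y\in Q_{m,n}$ with $\|y\|_1\le1$. All the limits in this step are uniform in that sense.

Choose $f_n\in Q_{k,n}$ with $f_n\to f$ in $H^1$. The antisymmetrisation of $f_n\otimes y$ belongs to $Q_{N,n}$. By permutation invariance, $(h_N-z)(u_n,f_n\otimes y)\to0$. By (1) we may replace $f_n$ with $f$. Writing $v_{ij}$ for the scaled pair potentials, we obtain
$$
\langle u_n[H_k^*f],y\rangle+(h_m-z)(u_n[f],y)+\sum_{i\le k<j}\langle v_{ij}u_n,f\otimes y\rangle\to0 .
$$

First we show that $(h_m-l_m)(u_n[f],y)\to0$. By Hardy's inequality applied to $y$, each nuclear attraction term is at most
$$C\|\mathbf 1_{\{|x_j|\le R\}}u_n[f]\|+C/R$$
for large $R$. It therefore tends to zero by (4). For an atom there are no other terms.

For a molecule, $F(x)=\lambda x$ outside a fixed ball. So the remaining kinetic and pair terms are supported where some $x_j$ lies in that ball. They tend to zero by (4), its gradient version, and Hardy's inequality for $y$.

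Next we show that $\langle v_{ij}u_n,f\otimes y\rangle\to0$ for every $f\in\mathfrak h^{\otimes k}$. Hardy's inequality gives $\|v_{ij}u_n\|\le C$, so we may assume that $f$ has compact support.

Use a continuous cutoff to split off the part of $v_{ij}$ near the diagonal, supported in $|x_i-x_j|\le t$. This part is bounded by $Ct|x_i-x_j|^{-2}$. Hardy's inequality in $x_j$, applied to both factors, bounds its contribution by $Ct\|f\|$.

For $x_i$ in a fixed closed ball, the rest of $v_{ij}$ is continuous and tends to zero as $|x_j|\to\infty$. It is therefore a uniform limit of finite sums of products $\alpha(x_i)\beta(x_j)$, with $\alpha$ bounded and $\beta\in C_c(\mathbb R^3)$. For each such product, (4) gives
$$\langle\alpha\beta u_n,f\otimes y\rangle=\langle\beta(x_j)\,u_n[\bar\alpha f],y\rangle\to0 .$$
Letting $t\to0$ proves (5).

**Step 3: apply Liouville's theorem.** Suppose that $z\notin\sigma(H_k)+T_m$. Then the open sets
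$$\Omega_1=\mathbb C\setminus T_m,\qquad\Omega_2=\{\zeta:z-\zeta\notin\sigma(H_k)\}$$
cover $\mathbb C$. For $\zeta\in\Omega_2$, put $f_\zeta=\big((H_k+\zeta-z)^{-1}\big)^*g$. Define
$$
\Phi_n(\zeta)=-\langle(L_{m,n}-\zeta)^{-1}y_n,y_n\rangle\ \text{ on }\Omega_1,\qquad
\Psi_n(\zeta)=\langle u_n[f_\zeta],y_n\rangle\ \text{ on }\Omega_2 .
$$
Both are holomorphic, because $u_n[f]$ is antilinear in $f$. Both are locally bounded, uniformly in $n$.

Let $\zeta\in\Omega_1\cap\Omega_2$. Since $u_n[H_k^*f_\zeta]=y_n-(\zeta-z)u_n[f_\zeta]$, equation (5) becomes
$$(l_m-\zeta)(u_n[f_\zeta],y)+\langle y_n,y\rangle\to0 .$$
Take $y=\big((L_{m,n}-\zeta)^{-1}\big)^*y_n$. It is bounded in $H^1$, since $l_m$ satisfies (1). The result is $\Psi_n(\zeta)-\Phi_n(\zeta)\to0$.

By Montel's theorem, along a subsequence $\Phi_n$ and $\Psi_n$ converge to restrictions of a single entire function $\Phi$. For large $|\zeta|$, sectoriality gives
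$$|\Phi_n(\zeta)|\le C/|\zeta|\quad(\operatorname{Re}\zeta\le0),\qquad|\Psi_n(\zeta)|\le C/|\zeta|\quad(\operatorname{Re}\zeta\ge0).$$
Hence $\Phi=0$.

On the other hand, $tf_t\to g$ as $t\to+\infty$, and
$$\big|t\Psi_n(t)-\|y_n\|^2\big|\le\|tf_t-g\|\,\|g\| .$$
So $t\Phi(t)\to\delta^2>0$, a contradiction. ∎

The exact case gives the classical description of $\sigma(H_N)$ in the form we need.

**Corollary 8.** *We have $\mathcal E_N\subset\sigma(H_N)$, and $\sigma(H_N)\setminus\mathcal E_N$ consists of isolated eigenvalues of finite algebraic multiplicity.*

*Proof.* Let $z\notin\mathcal E_N$. By Proposition 7, $H_N-z$ has no weakly null sequence of normalised approximate null vectors. By complex symmetry, neither has its adjoint. Hence $H_N-z$ is Fredholm. The half-line $z-\mathcal R$ avoids $\mathcal E_N$ and eventually enters the resolvent set. The analytic Fredholm theorem now gives the second assertion.

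For the first, complex symmetry shows that every $\mu\in\sigma(H_k)$ has approximate eigenfunctions. These may be taken compactly supported. Take the wedge product of one with $N-k$ free wave packets, placed far from it and from one another. This gives approximate eigenfunctions of $H_N$ for any point of $\mu+\mathcal R$. ∎

## 4. Proof of Theorem 1

**(a)** Admissibility and Lemma 5 give (3). Proposition 7 gives $\sigma_e((H_{N,n}))\subset\mathcal P_N$. Since $\mathcal E_N\subset\mathcal P_N$, Corollary 8 and Lemma 4 apply.

**(b)** Take a small circle around $z$. By Lemma 4, the resolvents $R_n(\zeta)$ of $H_{N,n}$ are uniformly bounded in $L^2$ on this circle. They are also uniformly bounded from the dual of $(Q_{N,n},\|\cdot\|_1)$ to $Q_{N,n}$. This follows from (1) and the identity
$$R_n(\zeta)=K_n+(\zeta-z_*)K_n^2+(\zeta-z_*)^2K_nR_n(\zeta)K_n .$$
Galerkin orthogonality therefore gives
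$$\|R_n(\zeta)P_n\psi-(z-\zeta)^{-1}\psi\|_1\le C\delta_n(\psi).$$
Integrating over the circle, we find that the eigenvector $\psi_n=\Pi_nP_n\psi$ satisfies $\|\psi_n-\psi\|_1\le C\delta_n(\psi)$.

The function $\bar\psi$ is the adjoint eigenvector. So, for $y\in Q_{N,n}$,
$$(z_n-z)\langle\psi_n,y\rangle=(h_N-z)(\psi_n-\psi,\,y-\bar\psi).$$
Let $y$ be the best $H^1$ approximation to $\bar\psi$. Then $\langle\psi_n,y\rangle\to\langle\psi,\bar\psi\rangle$, which is nonzero because $z$ is simple. The estimate follows from (1).

**(c)** For a normalised $g\in H^1(\mathbb R^3)$, the value of $l_2$ on the normalised Slater determinant of $g\!\uparrow$ and $g\!\downarrow$ is $e(g)=e^{-2i\varphi}a+e^{-i\varphi}b$, where
$$a=2\|\nabla g\|^2,\qquad b=\iint\frac{|g(x)|^2|g(x')|^2}{|x-x'|}\,dx\,dx' .$$
For $g\propto e^{-\alpha|x|^2+i\xi\cdot x}$, we get $a=6\alpha+2|\xi|^2$ and $b=2\sqrt{\alpha/\pi}$. These values are dense in $S'$. By approximation, there are normalised $g_i\in C_c^\infty$ such that the closure of $\{e(g_i)\}$ contains $S'$.

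Let $(f_i)\subset C_c^\infty$ be dense in $H^1(\mathbb R^3;\mathbb C^2)$, and fix a unit vector $\omega\in\mathbb R^3$. Starting from $X_0=0$, define
$$
X_n'=X_{n-1}+\mathbb Cf_n,\qquad X_n=X_n'+\sum_{i=1}^n g_i(\cdot-i\,t_n\omega)\otimes\mathbb C^2,
$$
where $i$ is the summation index and $t_n>0$ will be chosen large. Both sequences are admissible.

For large $t_n$, the $n+1$ summands of $X_n$ have disjoint supports. So $H_{N,n}$ preserves the number of electrons in each summand. Consider the block with $N-2$ electrons in $X_n'$ and two in the $i$-th translated orbital. As $t_n\to\infty$, it converges to $H'_{N-2,n}+e(g_i)$, where $H'_{N-2,n}$ is the Galerkin matrix on $\bigwedge^{N-2}X_n'$.

Choose $t_n$ so large that, for all $i\le n$, every point of $\sigma(H'_{N-2,n})+e(g_i)$ lies within $1/n$ of $\sigma(H_{N,n})$. By (a), $\operatorname{dist}(\mu,\sigma(H'_{N-2,n}))\to0$; for $N=2$ this is trivial. So every $\mu+e(g_i)$ is a limit of Galerkin eigenvalues. The set of such limits is closed, and hence contains $\mu+S'$. ∎

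## 5. Proof of Theorem 2

Put
$$s_\varepsilon=\varepsilon\sum_j\rho(x_j)^p,\qquad\|u\|_{(\varepsilon)}^2=\|u\|_1^2+\int s_\varepsilon|u|^2 .$$
Let $\kappa\in\mathcal R\setminus\{0\}$, and let $M_\varepsilon$ be permutation-symmetric functions with
$$|M_\varepsilon-\kappa s_\varepsilon|\le C\varepsilon^{1/p}(1+s_\varepsilon). \tag{6}$$
Define $q_\varepsilon(u,y)=h_N(u,y)+\int M_\varepsilon u\bar y$ on $\{u\in Q_N:\|u\|_{(\varepsilon)}<\infty\}$. Since $\operatorname{Re}\kappa>0$, we have, uniformly for small $\varepsilon$,
$$
|q_\varepsilon(u,y)|\le C\|u\|_{(\varepsilon)}\|y\|_{(\varepsilon)},\qquad
\operatorname{Re}q_\varepsilon(u,u)\ge c\|u\|_{(\varepsilon)}^2-C\|u\|^2. \tag{7}
$$
The associated operator $B_\varepsilon$ has compact resolvent.

**Proposition 9.** *If $\varepsilon_n\downarrow0$, then $B_{\varepsilon_n}$ and $H_N$ satisfy (3), and $\sigma_e((B_{\varepsilon_n}))\subset\mathcal E_N$. Hence $B_{\varepsilon_n}$ converges spectrally to $H_N$ in $\mathbb C\setminus\mathcal E_N$.*

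*Proof.* Lemma 5, with $y_n=y\in C_c^\infty$, gives (3).

Suppose that $z\notin\mathcal E_N$, $\|u_n\|=1$, $u_n\rightharpoonup0$ and $(B_{\varepsilon_n}-z)u_n\to0$. Write $s_n=s_{\varepsilon_n}$. By (7),
$$\|u_n\|_1^2+\int s_n|u_n|^2\le C. \tag{8}$$
We show that $u_n$ has vanishing mass near each level set of $s_n$.

Fix $t\ge0$ and put $\zeta=z-\kappa t$. Since $\mathcal E_N+\mathcal R=\mathcal E_N$, we have $\zeta\notin\mathcal E_N$. Let $\Pi$ be the Riesz projection of $H_N$ at $\zeta$, or $0$ if $\zeta\notin\sigma(H_N)$. By Corollary 8, $\Pi$ has finite rank and $H_N-\zeta+\Pi$ is invertible. Let $C_t$ be the norm of the adjoint of its inverse, as a map $L^2\to H^1$.

Choose $\delta>0$ with $|\kappa|\delta C_t\le1/2$. Choose a real $\eta\in C_c^\infty(t-\delta,t+\delta)$ equal to $1$ near $t$. Put $\eta_n=\eta(s_n)$ and $w_n=\eta_nu_n$. Because $\eta_n$ is symmetric, $w_n\in Q_N$. Because $\eta_n$ converges boundedly and pointwise, $w_n\rightharpoonup0$.

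From $|\nabla s_n|\le C\varepsilon_n^{1/p}s_n^{1-1/p}$ we get $\|\nabla\eta_n\|_\infty\to0$. Test the equation for $u_n$ against $\eta_ny$, and use (2) and (6). This gives
$$(h_N-\zeta)(w_n,y)=\kappa\langle(t-s_n)w_n,y\rangle+o(1)\|y\|_1,\qquad y\in Q_N .$$
Take $y=\big((H_N-\zeta+\Pi)^{-1}\big)^*w_n$. Since $\Pi w_n\to0$, we obtain
$$\|w_n\|^2\le|\kappa|\delta C_t\|w_n\|^2+o(1),$$
so $w_n\to0$.

Thus every $t\ge0$ has a neighbourhood $I$ with $\int_{\{s_n\in I\}}|u_n|^2\to0$. By compactness, $\int_{\{s_n\le\Lambda\}}|u_n|^2\to0$ for every $\Lambda$. By (8), $\int_{\{s_n>\Lambda\}}|u_n|^2\le C/\Lambda$. This contradicts $\|u_n\|=1$. The last assertion follows from Lemma 4. ∎

It remains to relate the unscaled absorbing operator to some $B_\varepsilon$. As in [Zw], we scale it without changing its eigenvalues.

Use the molecular form of $F$, with $\chi(|x|)=0$ on $\{\rho\le2r\}$. Now let $\theta$ vary in a thin connected neighbourhood $\Theta$ of the segment $[0,i\tan\varphi]$. Define
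$$W_\theta(x)=\big((1+\theta\chi(|x|))\rho(x)-r\big)^p\quad\text{if }\rho(x)>2r,$$
and $W_\theta=W$ elsewhere. The base of this power has positive real part, so $W_\theta$ is holomorphic in $\theta$. It equals $W\circ F$ for real $\theta$, and
$$|W_\theta-(1+\theta)^p\rho^p|\le C(1+\rho)^{p-1}. \tag{9}$$

Fix $\varepsilon>0$. Let $A(\theta)$ be the operator of the form $h_N^\theta-i\varepsilon\sum_jW_\theta(x_j)$, where $h_N^\theta$ is $h_N$ with parameter $\theta$. These forms are holomorphic in $\theta$ on the fixed domain $D(q_\varepsilon)$.

On the segment, both $-i(1+\theta)^p$ and the eigenvalues of $F'^{-2}$ have arguments in $[-\pi/2,0]$. So, after shrinking $\Theta$, the form of $e^{i\pi/4}A(\theta)+C$ is uniformly coercive for some $C$. Put
$$K(\theta)=\big(e^{i\pi/4}A(\theta)+C\big)^{-1}.$$

The eigenvalues of $1-\Delta+s_\varepsilon$ grow at least like a positive power of their index. Hence the embedding $D(q_\varepsilon)\to\mathcal H_N$ lies in a Schatten class $\mathfrak S_d$ for some integer $d$. So $K(\theta)$ is holomorphic with values in $\mathfrak S_d$, and the regularised determinant $\det_d(1-tK(\theta))$ is holomorphic in $\theta$.

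For real $\theta$, the change of variables $F$ makes $A(\theta)$ unitarily equivalent to $A(0)$. The determinant is therefore independent of $\theta$ throughout $\Theta$. Its zeros in $t$ determine the eigenvalues with their algebraic multiplicities. Thus
$$A(0)=H_N^0-i\varepsilon\sum_jW(x_j)$$
has the same eigenvalues and multiplicities as $A(i\tan\varphi)$.

By (9), the function $M_\varepsilon=-i\varepsilon\sum_jW_{i\tan\varphi}(x_j)$ satisfies (6) with $\kappa=-i\lambda^p$. Our choice of $\varphi$ gives
$$\arg\kappa=-\pi/2+p\varphi=-2\varphi ,$$
so $\kappa\in\mathcal R$. Hence $A(i\tan\varphi)=B_\varepsilon$, and Proposition 9 proves the theorem for this $\chi$.

When $r=0$, the argument applies to every $\chi$. For an atom it also applies to $\chi\equiv1$, which is uniform scaling up to a real dilation. Since $A(0)$ does not involve $\chi$, induction on $N$ shows that $\mathcal E_N$, the resonances and their multiplicities do not depend on the choice. ∎

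## 6. Proof of Theorem 3

Use Proposition 9 with $p=2$, $\rho=|\cdot|$, $\varepsilon=1/n$ and $M_\varepsilon=e^{-2i\varphi}s_\varepsilon$. Then $G_{N,n}$ is a Galerkin matrix of $B_\varepsilon$. Fix $z_*$ so negative that $q_\varepsilon-z_*$ is uniformly coercive.

**Uniform regularity.** Let $u=(B_\varepsilon-z_*)^{-1}f$, so that $\|u\|_1\le C\|f\|$. Put $\eta=(1+\min(s_\varepsilon,\Lambda))^{1/2}$. Then $|\nabla\eta|\le1$, and (2) and (7) give
$$c\|\eta u\|_{(\varepsilon)}^2\le|\langle f,\eta^2u\rangle|+C\|u\|_1\|\eta u\|_1\le C\|f\|\,\|\eta u\|_{(\varepsilon)} .$$
Here we used $\|\eta^2u\|\le\|\eta u\|_{(\varepsilon)}$. Letting $\Lambda\to\infty$ yields $\|s_\varepsilon u\|\le C\|f\|$.

It follows that $u\in D(H_N)$ and $\|u\|_{H^2}\le C\|f\|$. With $O=1-\Delta+s_\varepsilon$, we therefore have $\|Ou\|\le C\|f\|$, uniformly in $n$.

**Discretisation.** The projection $P_n$ onto $\bigwedge^NY_n$ commutes with $O$, and $O\ge\sqrt n$ on its kernel. Thus
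$$\|(1-P_n)u\|_{(\varepsilon)}\le n^{-1/4}\|Ou\| .$$
Céa's lemma and (7) now give
$$\big\|(B_{1/n}-z_*)^{-1}-(G_{N,n}-z_*)^{-1}P_n\big\|\le Cn^{-1/4}. \tag{10}$$
So $G_{N,n}$ satisfies (3).

Let $u_n$ be weakly null unit vectors with $(G_{N,n}-z)u_n\to0$, and put
$$\tilde u_n=(B_{1/n}-z_*)^{-1}(G_{N,n}-z_*)u_n .$$
By (10), $\tilde u_n-u_n\to0$, and consequently $(B_{1/n}-z)\tilde u_n\to0$. Proposition 9 gives $z\in\mathcal E_N$. Lemma 4 now proves spectral convergence in $\mathbb C\setminus\mathcal E_N$.

**The whole spectrum.** By [Ro, Proposition 2.8], it suffices to check two things: every subsequential limit of points of $\Gamma_{N,n}$ lies in $\sigma(H_N)$, and every point of $\sigma(H_N)$ is a limit of points of $\Gamma_{N,n}$.

For the first, spectral convergence and $\mathcal E_k\subset\sigma(H_k)$ show that limit points of $\sigma(G_{k,n})$ lie in $\sigma(H_k)$. The real parts of these eigenvalues are uniformly bounded below. So a convergent sequence in $\sigma(G_{k,n})+\mathcal R$ has both summands bounded. For $k<N$, its limit therefore lies in $\sigma(H_k)+\mathcal R\subset\sigma(H_N)$.

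For the second, every resonance is a limit of eigenvalues of $G_{N,n}$. The points of $\mathcal E_N$ are limits by induction on $N$, because $\Gamma_{k,n}+\mathcal R\subset\Gamma_{N,n}$ for $k<N$.

**Finitely many operations.** For a $d\times d$ matrix $G$, take a finite grid covering a disc that contains $\sigma(G)$. Keep the grid points $\zeta$ with $|\det(G-\zeta)|\le n^{-d}$. Each lies within $1/n$ of an eigenvalue. A bound on the entries of $G$ determines a mesh size for which each eigenvalue also lies within $1/n$ of a retained point.

Use these points in place of each $\sigma(G_{k,n})$, and replace $\mathcal R$ by $\{e^{-2i\varphi}j/n:0\le j\le n^2\}$. The resulting finite sets are computed by finitely many arithmetic operations and comparisons, and they have the same limit $\sigma(H_N)$. ∎
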